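\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\centerline{{\bf A note on transference of pointwise ergodic theorems in $L^1$}}
\centerline{{\bf to Dunford--Schwartz operators}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}
\vskip .1in

Pointwise ergodic theorems along subsequences are known to pass from measure-preserving transformations to Dunford--Schwartz operators in $L^p$, $p>1$. We show that this is false for $p=1$, and in every Orlicz class given by a function $o(t\log t)$. The theorems of Tempelman and Lindenstrauss also fail in $L^1$ for a single Markov operator. We characterize the moving averages that converge almost everywhere for all Dunford--Schwartz operators and all integrable functions. Finally, we prove the Dunford--Schwartz maximal inequality for $d$ commuting positive operators with a constant of order $d\log d$.

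AMS Subject Classification: 47A35, 37A30, 42B25

Keywords: Dunford--Schwartz operator, maximal inequality, transference, moving averages, subsequence ergodic theorem

\section{Introduction}

A linear operator $T$ on a probability space $(X,\mathcal F,m)$ is called a Dunford--Schwartz operator if it contracts the norms of both $L^1$ and $L^\infty$. It is called Markov if it is positive, $T1=1$ and $\int Tf\,dm=\int f\,dm$ for all $f$. Composition with a measure-preserving transformation is the simplest example. The theorem of Hopf, Dunford and Schwartz extends Birkhoff's theorem to all these operators: the averages $\frac1M\sum_{s<M}T^sf$ converge almost everywhere for every $f\in L^1$, see \cite{DS}, \cite{Kr}.

Many refinements of Birkhoff's theorem concern averages along a subsequence,
\begin{equation}\label{eq:sub}
S_M(T)f:=\frac1M\sum_{j=1}^MT^{n_j}f,\qquad n_1<n_2<\dots,
\end{equation}
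or moving averages over intervals $I_k\subset\Z_+$ of lengths $\ell_k$,
\begin{equation}\label{eq:mov}
A_k(T)f:=\frac1{\ell_k}\sum_{s\in I_k}T^sf.
\end{equation}
For transformations, A.~Bellow, R.~Jones and J.~Rosenblatt \cite{BJR} proved that the convergence of (\ref{eq:mov}) is governed by the cone condition of Nagel and Stein \cite{NS}. Sparse sequences for which (\ref{eq:sub}) converges on all of $L^1$ were found in \cite{UZ}, \cite{LaV}, and averages over general F{\o}lner sets are treated in \cite{Te}, \cite{Li}.

It is natural to ask whether such theorems remain true for operators. J.~Baxter and J.~Olsen \cite{BO} obtained a positive answer for bounded weights. R.~Jones and J.~Olsen \cite{JO} did so for subsequences and moving averages in $L^p$ with $p>1$, see also \cite{JOW}. The reason is that the powers of a Markov operator are conditional expectations of the powers of a shift, so strong type inequalities are inherited. For $p=1$ only weak type inequalities are available, and conditional expectations do not preserve them. To the best of our knowledge, the question has remained open in this case.

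In this paper we answer it in the negative. We construct a sequence for which (\ref{eq:sub}) converges for all transformations and all $f\in L^1$, but diverges almost everywhere for some Markov operator and some $f\in L^1$. The exact integrability that restores convergence is $L\log L$. For moving averages we obtain a complete criterion. Besides the cone condition, it is necessary and sufficient that
$$
\sup\sum_{s\in Z}\pi(s)<\infty,
$$
where the supremum is over finite sets $Z$ and {\it nondecreasing} functions $\pi$ on $Z$ with $0<\pi(s)\le\sup\{1/\ell_k: s\in I_k\}$. Sufficiency rests on a covering lemma in which every interval is accepted or rejected without looking at the intervals that come later.

We also show that the bound $d\log d$ of Stein and Str\"omberg \cite{SS} does survive for averages over cubes generated by $d$ commuting positive operators. The proofs in \cite{DS}, \cite{Br} give no polynomial bound in $d$, and the covering arguments of \cite{SS}, \cite{Li}, \cite{NT} apply to point transformations.

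Section 2 collects the facts about general operators. Section 3 is devoted to coverings of the integers. The main theorems are stated and proved in Section 4.

\section{Abstract operator-theoretic results}

Throughout, $\Z_+=\{0,1,\dots\}$, and intervals in $\Z$ are finite sets of consecutive integers. For a finitely supported function $\mu$ on $\Z_+$ we put $\mu(T):=\sum_s\mu(s)T^s$. We first recall the maximal ergodic theorem.

\begin{proposition}\label{pr:hopf}
Let $\{Q_t\}$ be a strongly continuous semigroup of positive Dunford--Schwartz operators on $L^1$. Then for $f\in L^1$ and $\lambda>0$
$$
m\Bigl(\sup_{\tau>0}\frac1\tau\int_0^\tau Q_t|f|\,dt>\lambda\Bigr)\le\frac{\|f\|_1}{\lambda}.
$$
\end{proposition}
\begin{proof}
See \cite[Chapter VIII]{DS} or \cite[Chapter 1]{Kr}.
\end{proof}

\begin{lemma}\label{le:markov}
For every Dunford--Schwartz operator $T$ there is a Markov operator $P$ such that $|T^sf|\le P^s|f|$ for all $s\in\Z_+$ and $f\in L^1$.
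\end{lemma}
\begin{proof}
The linear modulus $|T|$ is a positive Dunford--Schwartz operator with $|Tf|\le|T||f|$, see \cite[Section 4.1]{Kr}. The functional $c(f):=\int(f-|T|f)\,dm$ is positive. If $c(1)=0$, take $P=|T|$. Otherwise take
$$
Pf:=|T|f+\frac{c(f)}{c(1)}\,(1-|T|1).
$$
\end{proof}

Let $P$ be a Markov operator and let $E_0,\dots,E_K$ be a measurable partition of $X$. Denote by $W_n$ the set of words $w=(w_0,\dots,w_n)$ with letters in $\{0,\dots,K\}$, and define positive functionals on $L^1$ by
$$
\Lambda_w(g):=\int 1_{E_{w_0}}P\bigl(1_{E_{w_1}}P(\cdots P(1_{E_{w_n}}g)\cdots)\bigr)\,dm.
$$
Writing $wk$ for the word $w$ followed by the letter $k$, we have
\begin{equation}\label{eq:words}
\sum_k\Lambda_{wk}(g)=\Lambda_w(Pg),\qquad
\sum_{w\in W_n,\ w_n=k}\Lambda_w(g)=\int_{E_k}g\,dm.
\end{equation}
Also $\sum_k\Lambda_{kw}=\Lambda_w$. Thus the numbers $\Lambda_w(1)$ are the cylinder probabilities of a shift-invariant measure $\mathbb P$ on infinite words. The next lemma is the usual dilation argument, cf.\ \cite{JO}.

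\begin{lemma}\label{le:llogl}
Let $\mu_k$ be finitely supported probability measures on $\Z_+$. Suppose that $f\mapsto\sup_k|\mu_k(T)f|$ is of weak type $(1,1)$ for all measure-preserving transformations, with a common constant. Then for every Dunford--Schwartz operator
$$
\int\sup_k|\mu_k(T)f|\,dm\le C\Bigl(1+\int|f|\log^+|f|\,dm\Bigr).
$$
\end{lemma}
\begin{proof}
For transformations this is Wiener's inequality, which follows from the weak type bound and the trivial bound in $L^\infty$. In general, by Lemma \ref{le:markov} and monotone convergence, we may assume that $T=P$ is Markov, the family is finite, and $f\ge0$ is simple. Choose a finite partition on whose atoms both $f$ and an index maximizing $\mu_k(P)f$ are constant. Let $F(w)$ be the value of $f$ on $E_{w_0}$ and let $\theta$ be the shift. Then $F$ and $f$ have the same distribution, and by (\ref{eq:words})
$$
\int_{E_a}P^sf\,dm=\int_{\{w_0=a\}}F\circ\theta^s\,d\mathbb P .
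$$
Hence $\int\max_k\mu_k(P)f\,dm\le\int\max_k\mu_k(\theta)F\,d\mathbb P$, and we apply Wiener's inequality to $\theta$.
\end{proof}

To transfer a weak type inequality we need more. Let $\mu_1,\dots,\mu_K$ be finitely supported probability measures on $\Z_+$. A {\it causal rule} assigns to every finite word $w$ a set $S(w)\subset\{n:w_n\ne0\}$ in such a way that the inclusion $n\in S(w)$ depends only on $w_0,\dots,w_n$. Its {\it load} is the function
$$
L_w(y):=\sum_{n\in S(w)}\mu_{w_n}(y-n),\qquad y\in\Z.
$$

\begin{theorem}\label{th:causal}
Suppose that for some causal rule and all finite words $w$
$$
\sup_yL_w(y)\le\alpha,\qquad \#\{n:w_n\ne0\}\le\beta\,\#S(w).
$$
Then for every Dunford--Schwartz operator $T$, $f\in L^1$ and $\lambda>0$
$$
m\bigl(\max_k|\mu_k(T)f|>\lambda\bigr)\le\frac{\alpha\beta}{\lambda}\|f\|_1.
$$
\end{theorem}
\begin{proof}
We may assume that $T=P$ is Markov and $f\ge0$. Split the set $E:=\{\max_k\mu_k(P)f>\lambda\}$ into sets $E_1,\dots,E_K$ with $\mu_k(P)f>\lambda$ on $E_k$, and put $E_0:=X\setminus E$. Let $W_n'$ consist of the words $w\in W_n$ with $n\in S(w)$. Integrating the second hypothesis over $W_H$ with respect to $\mathbb P$ and using causality, we get
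$$
(H+1)\,m(E)\le\beta\sum_{n=0}^H\sum_{w\in W_n'}\Lambda_w(1).
$$
The value $\Lambda_w(g)$ depends only on the restriction of $g$ to $E_{w_n}$. Therefore, for $w\in W_n'$,
$$
\lambda\Lambda_w(1)\le\Lambda_w\bigl(\mu_{w_n}(P)f\bigr)
=\sum_{y\ge n}\mu_{w_n}(y-n)\sum_{\substack{v\in W_y\\ v\text{ begins with }w}}\Lambda_v(f),
$$
where we have used (\ref{eq:words}). Let all $\mu_k$ be supported in $[0,D]$. Summing over $w$ and $n\le H$ and using causality once more, we obtain
$$
\lambda(H+1)\,m(E)\le\beta\sum_{y=0}^{H+D}\sum_{v\in W_y}L_v(y)\Lambda_v(f)\le\alpha\beta(H+D+1)\|f\|_1.
$$
It remains to let $H\to\infty$.
\end{proof}

All our counterexamples are assembled from the following finite operators.

\begin{lemma}\label{le:model}
Let $\pi$ be a positive nondecreasing function on an interval $J\subset\Z$, and equip $J$ with the probability measure proportional to $\pi$. There is a Markov operator $P$ on $J$ such that for every $g\ge0$ on $\Z$ vanishing outside $J$
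$$
P^s(g/\pi)(x)\ge\frac{g(x-s)}{\pi(x)},\qquad x\in J,\ s\in\Z_+.
$$
\end{lemma}
\begin{proof}
Put $Tf(x):=\pi(x-1)f(x-1)/\pi(x)$, with $Tf:=0$ at the left end of $J$. This operator contracts $L^1$, and it contracts $L^\infty$ because $\pi$ is nondecreasing. Since $T^s(g/\pi)(x)=g(x-s)/\pi(x)$, the claim follows from Lemma \ref{le:markov}.
\end{proof}

We call a function $\Phi$ on $[0,\infty)$ {\it admissible} if it is continuous and increasing, $\Phi(0)=0$ and $\Phi(t)\ge t$. Given Markov operators $P_i$ on finite spaces $(X_i,m_i)$, let $X$ be the product of countably many copies of each $X_i$, and let $P$ be the Markov operator given by the product of the transition matrices. The next lemma is a version of the standard passage from failure of a maximal inequality to divergence, cf.\ \cite{Sa}.

\begin{lemma}\label{le:glue}
Let $\Phi$ be admissible and let $\mu_k\ge0$ be finitely supported. Suppose that for every integer $r\ge1$ there are an index $i$ and a function $f_r\ge0$ on $X_i$ such that
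$$
p_r:=m_i\bigl(\sup_k\mu_k(P_i)f_r\ge r\bigr)>0,\qquad\int\Phi(f_r)\,dm_i\le2^{-r}p_r.
$$
Then there is $f\ge0$ on $X$ with $\Phi(f)\in L^1$ and $\limsup_k\mu_k(P)f=\infty$ almost everywhere.
\end{lemma}
\begin{proof}
For each $r$ place $f_r$ on $\lceil1/p_r\rceil\le2/p_r$ copies of the corresponding $X_i$, using no coordinate twice. Let $f$ be the supremum of all these functions. Then $\int\Phi(f)\,dm\le\sum_r2^{1-r}$. Consider the event that $\sup_k\mu_k(P_i)f_r\ge r$ at one of the coordinates used for $r$. These events are independent and have probabilities at least $1-e^{-1}$, so almost surely infinitely many of them occur. Thus $\sup_k\mu_k(P)f=\infty$ almost everywhere, while each $\mu_k(P)f$ is integrable.
\end{proof}

\section{Vitali-type selection in $\Z$}

Let $I_k\subset\Z_+$ be nonempty intervals and $\ell_k:=\#I_k$. Set
\begin{equation}\label{eq:N}
N:=\sup_{h=1,2,\dots}\frac1h\,\#\bigcup_{\ell_k\le h}\bigl(I_k+[-h,h]\bigr).
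\end{equation}
The inequality $N<\infty$ is an equivalent form of the cone condition from \cite{BJR}. Next, let $\omega(s):=\max\{1/\ell_k:s\in I_k\}$, with $\omega(s):=0$ if $s$ lies in no $I_k$, and set
\begin{equation}\label{eq:Gamma}
\Gamma:=\sup\sum_{s\in Z}\pi(s),
\end{equation}
where $Z$ runs over the finite subsets of $\Z_+$ and $\pi$ over the nondecreasing functions on $Z$ with $0<\pi\le\omega$. Clearly $N\ge1$ and $\Gamma\ge1$.

For a finite set $U\subset\Z$, let $U^*$ be the set of all $n$ such that, for some $k$, the interval $n+I_k$ meets an interval $J\subset U$ with $\#J\ge\ell_k/2$. The cone condition is used in the same way as in \cite{NS}, \cite{BJR}.

\begin{lemma}\label{le:cone}
$\#U^*\le2N\,\#U$.
\end{lemma}
\begin{proof}
It suffices to consider maximal intervals $J\subset U$. Fix $y\in J$ and put $h:=2\#J$. If $n+I_k$ meets $J$ and $\ell_k\le h$, then $y-n\in I_k+[-h,h]$. So $J$ contributes at most $Nh$ points to $U^*$.
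\end{proof}

The following greedy selection resembles that of C\'ordoba and Fefferman \cite{CF}, but we are not free to reorder the intervals by size.

\begin{theorem}\label{th:select}
Let $N,\Gamma<\infty$ and $\mu_k:=\ell_k^{-1}1_{I_k}$, $1\le k\le K$. There is a causal rule satisfying the hypotheses of Theorem \ref{th:causal} with $\alpha=14\Gamma$ and $\beta=5N$.
\end{theorem}
\begin{proof}
For $w_n=k\ne0$ call $n+I_k$ the window of $n$. We read the word from left to right. We select $n$ if at every point of its window the load of the previously selected windows {\it of length at least $\ell_k$} does not exceed $1$. This rule is causal.

Suppose that $n$ is rejected because of a point $y$. A window of length at least $\ell_k$ containing $y$ contains one of the two intervals of $\lceil\ell_k/2\rceil$ points having $y$ as an endpoint. So one of these two intervals lies in $U:=\{L_w>1/2\}$, and $n\in U^*$. Since $\sum_yL_w(y)=\#S(w)$, we have $\#U\le2\#S(w)$. By Lemma \ref{le:cone} at most $4N\#S(w)$ points are rejected, which gives $\beta=5N$.

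To estimate the load, fix $y$. Let $V$ be the set of the numbers $s=y-n$, where $n$ is selected and its window contains $y$. For such $s$ write $I(s):=I_{w_n}$ and $\ell(s):=\#I(s)$, so that $s\in I(s)$. Give the point $s$ the mass $1/\ell(s)$. Then $L_w(y)$ is the mass of $V$, and by the selection rule, for every $s\in V$,
\begin{equation}\label{eq:rule}
\text{the mass of }\{s'\in V:\ s'>s,\ \ell(s')\ge\ell(s)\}\text{ is at most }1.
\end{equation}
List $V$ in order of nondecreasing $\ell(s)$. Cut the list into consecutive groups $V_1,\dots,V_r$ with masses in $[2,3)$ and a remainder of mass less than $2$. Put
$$
\sigma_p:=\min(V_1\cup\dots\cup V_p),\qquad V_p':=\{s\in V_p:s<\sigma_{p-1}\}.
$$
Applying (\ref{eq:rule}) to $s=\sigma_{p-1}$, we see that for $2\le p\le r$ the set $V_p'\subset[\sigma_p,\sigma_{p-1})$ has mass at least $1$.

Let $2\le p\le r-1$. The set $V'_{p+1}$ has at least $\max_{V_p}\ell$ elements, so $\sigma_p-\sigma_{p+1}\ge\max_{V_p}\ell$. Hence all intervals $I(s)$ with $s\in V_p'$ lie strictly to the right of $\sigma_{p+1}$. We now define a set $Z_p$ and a function $\pi$ on it.

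If one of these intervals $I(s)$ does not contain $\sigma_{p-1}$, take $Z_p:=I(s)$ and $\pi:=1/\ell(s)$. If all of them contain $\sigma_{p-1}$, take $Z_p:=V_p'$ and
$$
\pi(s):=\max\{1/\ell(s'):\ s'\in V_p',\ s'\le s\}.
$$
In the latter case $s\in[s',\sigma_{p-1}]\subset I(s')$ for every $s'$ in the maximum, so $\pi(s)\le\omega(s)$.

In both cases $Z_p\subset(\sigma_{p+1},\sigma_{p-1})$, the function $\pi\le\omega$ is nondecreasing, its sum is at least $1$, and its values are of the form $1/\ell(s)$ with $s\in V_p$. Thus $Z_{p+2}$ lies to the left of $Z_p$, and the values of $\pi$ on $Z_{p+2}$ do not exceed those on $Z_p$. The union of the sets $Z_p$ over even $p$ is therefore allowed in (\ref{eq:Gamma}), whence $\Gamma\ge(r-2)/2$. Finally,
$$
L_w(y)\le3r+2\le6\Gamma+8\le14\Gamma .
$$
\end{proof}

\section{Main results}

We will use the following standard fact. A Dunford--Schwartz operator $T$ contracts $L^2$, so by the mean ergodic theorem the functions
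\begin{equation}\label{eq:dense}
f_0+g-Tg,\qquad f_0=Tf_0\in L^2,\quad g\in L^\infty,
\end{equation}
are dense in $L^2$, and hence in $L\log L$ and in $L^1$.

\subsection{Moving averages}

\begin{theorem}\label{th:moving}
Let $\ell_k\to\infty$, and let $N$, $\Gamma$ be given by {\rm(\ref{eq:N})}, {\rm(\ref{eq:Gamma})}.

{\rm(i)} If $N,\Gamma<\infty$, then for every Dunford--Schwartz operator $T$ and every $f\in L^1$ the averages $A_k(T)f$ converge almost everywhere, and
$$
m\bigl(\sup_k|A_k(T)f|>\lambda\bigr)\le\frac{70N\Gamma}{\lambda}\|f\|_1,\qquad\lambda>0.
$$

{\rm(ii)} If $N=\infty$ or $\Gamma=\infty$, then there are a Markov operator $P$ and a nonnegative $f\in L^1$ with $\limsup_kA_k(P)f=\infty$ almost everywhere.
\end{theorem}
\begin{proof}
The inequality follows from Theorems \ref{th:causal} and \ref{th:select} as $K\to\infty$. Since $|A_k(T)(g-Tg)|\le2\|g\|_\infty/\ell_k$, convergence holds for the functions (\ref{eq:dense}), and the maximal inequality extends it to $L^1$.

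For (ii) we check the hypothesis of Lemma \ref{le:glue} with $\Phi(t)=t$, using the operators from Lemma \ref{le:model}.

Let $\Gamma=\infty$. Choose $Z$ and $\pi$ as in (\ref{eq:Gamma}) with $\sum_Z\pi\ge r2^r$, and extend $\pi$ to a positive nondecreasing function on $J:=[0,\max Z]$. For $f_r:=r1_{\{0\}}/\pi$ and $x\in Z$ we have
$$
\sup_kA_k(P)f_r(x)\ge\frac{r\,\omega(x)}{\pi(x)}\ge r.
$$
The integral of $f_r$ equals $r/\sum_J\pi$, which is at most $2^{-r}$ times the measure of $Z$.

Let $N=\infty$. Choose $h$ and a finite subset $Z$ of the union in (\ref{eq:N}) with $\#Z\ge5hr2^r$. Take $\pi:=1$ on an interval containing $Z$ and $[-2h,2h]$, and $f_r:=r1_{[-2h,2h]}$. For $x\in Z$ there is $k$ with $|x-s|\le2h$ for all $s\in I_k$, so $A_k(P)f_r(x)\ge r$. Since $\sum f_r\le5hr$, the hypothesis holds again.
\end{proof}

\begin{remark}
If the intervals are disjoint, follow each other from left to right and $\ell_{k+1}\ge2\ell_k$, then $\Gamma\le2$. Indeed, if $\max Z\in I_k$, then $\pi\le1/\ell_k$ and $\#Z\le2\ell_k$. For such families the criterion of \cite{BJR} is valid for all Dunford--Schwartz operators.
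\end{remark}

An increasing F{\o}lner sequence with $\#(G_n-G_n)\le C\,\#G_n$ is regular in the sense of Tempelman \cite{Te}, and hence tempered in the sense of \cite{Li}. Averages over such sets converge almost everywhere for all transformations and all $f\in L^1$.

\begin{theorem}\label{th:tempelman}
There are F{\o}lner sets $G_1\subset G_2\subset\dots$ with union $\Z_+$ and $\#(G_n-G_n)\le8\,\#G_n$, a Markov operator $P$ and $f\in L^1$ such that
$$
\limsup_n\frac1{\#G_n}\sum_{s\in G_n}P^sf=\infty\quad\text{almost everywhere.}
$$
\end{theorem}
\begin{proof}
Let $D_0:=1$ and $D_i:=2^iD_{i-1}$. For $i\ge1$ and $0\le j\le i$ put
$$
I_{i,j}:=[D_i-2^jD_{i-1},D_i),\qquad G_{i,j}:=[0,D_{i-1})\cup I_{i,j}.
$$
The sets $G_{i,j}$ increase in the lexicographic order. Each is a union of two intervals whose lengths tend to infinity. This gives the F{\o}lner property and the bound for the difference set. The function $\pi:=\max_j1_{I_{i,j}}/\#I_{i,j}$ is nondecreasing on $[0,D_i)$ and has sum $1+i/2$. So $\Gamma=\infty$ for the family $\{I_{i,j}\}$. Since $\#G_{i,j}\le2\#I_{i,j}$, it remains to apply Theorem \ref{th:moving}(ii).
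\end{proof}

\subsection{Averages along subsequences}
We now come to our main result.

\begin{theorem}\label{th:main}
There are a sequence $n_1<n_2<\dots$ in $\Z_+$ and a Markov operator $P$ with the following properties.

{\rm(i)} For every measure-preserving transformation $T$ of a probability space and every $f\in L^1$, the averages $S_M(T)f$ converge almost everywhere.

{\rm(ii)} The same is true for every Dunford--Schwartz operator $T$ and every $f\in L\log L$.

{\rm(iii)} For every admissible $\Phi$ with $\Phi(t)=o(t\log t)$ as $t\to\infty$, in particular for $\Phi(t)=t$, there is $f\ge0$ with $\Phi(f)\in L^1$ and $\limsup_MS_M(P)f=\infty$ almost everywhere.
\end{theorem}

The sequence is chosen at random, as in \cite{Bo}, \cite{LaV}, but with an oscillating density. Put $k_i:=3i(i+1)/2$, and call the $3i$ indices $k_{i-1}<k\le k_i$ the $i$-th stage. Let $\ell_0:=1$. In the $i$-th stage let $\ell_k:=4\ell_{k-1}$ for the first $2i$ indices and $\ell_k:=\ell_{k-1}/2$ for the last $i$ indices. Then
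\begin{equation}\label{eq:lengths}
\ell_{k_i-j}=2^{k_i+j}\quad(0\le j\le i),\qquad 2^k\le\ell_k\le2^{k+O(\sqrt k)}.
\end{equation}
Divide $\Z_+$ into consecutive intervals $I_1,I_2,\dots$ of lengths $\ell_1,\ell_2,\dots$, and put $D_i:=\ell_1+\dots+\ell_{k_i}$.

\begin{lemma}\label{le:N}
For these intervals $N\le11$.
\end{lemma}
\begin{proof}
Summing geometric series, we get $D_i\le2^{k_i+i+2}$, and hence $D_{i-1}\le2^{k_i}$. Let $2^{k_i}\le h<2^{k_{i+1}}$. An interval of length at most $h$ belongs to one of the first $i-1$ stages, to an initial or a final run of the $i$-th stage, or to an initial run of the next stage. Each of these three runs has total length at most $2h$. Thus all such intervals lie in $[0,3h)\cup[D_i-2h,D_i+2h)$.
\end{proof}

Put $p(s):=2^k/\ell_k$ for $s\in I_k$. For a set $B\subset\Z_+$ write $\xi_s:=1_B(s)-p(s)$.

\begin{lemma}\label{le:random}
There are a set $B$ and a constant $C$ such that for all $k$, all intervals $I\subset I_k$, all complex $z$ with $|z|=1$ and all integers $t\ge1$
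\begin{equation}\label{eq:random}
\Bigl|\sum_{s\in I}\xi_sz^s\Bigr|\le C2^{2k/3},\qquad
\Bigl|\sum_{s,\,s+t\in I_k}\xi_s\xi_{s+t}\Bigr|\le C2^{2k/3}.
\end{equation}
\end{lemma}
\begin{proof}
Include the points $s$ in $B$ independently with probabilities $p(s)$. Both sums consist of at most $\ell_k$ martingale differences bounded by $1$. By the Azuma--Hoeffding inequality, each exceeds $2^{2k/3}$ in modulus with probability at most $4\exp(-2^{4k/3}/(4\ell_k))$. The modulus of the first sum is $\ell_k^2$-Lipschitz in $z$, so it is enough to consider roots of unity of order $\ell_k^2$. This leaves at most $\ell_k^4+\ell_k$ sums for each $k$. The claim follows from (\ref{eq:lengths}) and the Borel--Cantelli lemma.
\end{proof}

Fix such a set $B=\{n_1<n_2<\dots\}$. Below $C$ may depend on $B$. Put $B_k:=B\cap I_k$ and $\mu_k:=2^{-k}1_{B_k}$. Since $\#B_k=2^k+O(2^{2k/3})$, the number $M$ is comparable to $2^k$ whenever $n_M\in I_k$. Consequently, for positive $T$ and $f\ge0$,
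\begin{equation}\label{eq:compare}
C^{-1}\sup_k\mu_k(T)f\le\sup_MS_M(T)f\le C\sup_k\mu_k(T)f.
\end{equation}

For a function $F$ on $\Z$ write $\mu F(n):=\sum_s\mu(s)F(n+s)$. The proof of the next lemma follows the method of Urban and Zienkiewicz \cite{UZ} and LaVictoire \cite{LaV}.

\begin{lemma}\label{le:weak}
The operator $F\mapsto\sup_k|\mu_kF|$ is of weak type $(1,1)$ on $\Z$.
\end{lemma}
\begin{proof}
It is enough to show that $\#\{\sup_k\mu_kF>2\}\le C\|F\|_1$ for $F\ge0$. Let $U$ be the union of all intervals on which the mean of $F$ exceeds $1$. Then $\#U\le2\|F\|_1$, so $\#U^*\le C\|F\|_1$ by Lemmas \ref{le:cone} and \ref{le:N}. The set $R:=\bigcup_k(\{F>2^k\}-B_k)$ satisfies
$$
\#R\le C\sum_k2^k\,\#\{F>2^k\}\le C\|F\|_1.
$$
Let $F_k$ be the restriction of $F$ to the points $y$ for which
$$
F(y)\le2^k\quad\text{and}\quad\sum_{|x-y|<\ell_k}F(x)\le2\ell_k.
$$
Put $\nu_k:=\mu_k-\ell_k^{-1}1_{I_k}=2^{-k}\xi1_{I_k}$. If $n\notin U^*\cup R$, then $F=F_k$ on $n+B_k$, and the mean of $F$ over $n+I_k$ is at most $1$. Hence
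$$
\mu_kF(n)\le1+|\nu_kF_k(n)|.
$$
The correlation $\sum_s\nu_k(s)\nu_k(s+t)$ is at most $4^{-k}(\#B_k+2^k)\le C2^{-k}$ for $t=0$. By (\ref{eq:random}) its modulus is at most $C2^{-4k/3}$ for $t\ne0$, and it vanishes for $|t|\ge\ell_k$. Therefore
$$
\sum_k\|\nu_kF_k\|_2^2\le C\sum_k2^{-k}\sum_{F(y)\le2^k}F(y)^2+C\sum_k2^{-4k/3}\ell_k\|F\|_1\le C\|F\|_1.
$$
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $T$ be a Dunford--Schwartz operator and $f=g-Tg$ with $g\in L^\infty$. If $n_M\in I_k$, then
$$
MS_M(T)f=\sum_{s\le n_M}p(s)T^sf+\sum_{s\le n_M}\xi_sT^sf.
$$
The first sum telescopes on each interval and is bounded by $2k\|g\|_\infty$. By (\ref{eq:random}) and von Neumann's inequality for contractions of $L^2$, the second has $L^2$ norm at most $C2^{2k/3}\|f\|_2$. Thus $\|S_M(T)f\|_2=O(M^{-1/3})$, and $S_{j^2}(T)f\to0$ almost everywhere. As $f$ is bounded, the whole sequence tends to zero. So the averages converge for all functions (\ref{eq:dense}).

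Lemma \ref{le:weak}, inequality (\ref{eq:compare}) and Calder\'on's transference principle \cite{Ca} show that $\sup_M|S_M(T)f|$ satisfies a weak type $(1,1)$ inequality for all transformations, with a common constant. This proves (i). By Lemma \ref{le:llogl}, for every Dunford--Schwartz operator the maximal operator is bounded from $L\log L$ to $L^1$. This proves (ii).

For (iii) fix $i$ and put $b:=2^{k_i}$. Define $\pi$ on $J:=[0,D_i)$ by $\pi:=2^{-j}$ on $I_{k_i-j}$ for $0\le j\le i$, and $\pi:=2^{-i}$ to the left of these intervals. This function is nondecreasing. Let $P_i$ be the operator from Lemma \ref{le:model}, and let $P$ be the product operator from Lemma \ref{le:glue}. Given $r$, put
$$
f_r:=2r\,1_{[0,b)}/\pi=2^{i+1}r\,1_{[0,b)}.
$$
Let $1\le j\le i$ and $k:=k_i-j$. By (\ref{eq:lengths}) we have $\ell_k=2^jb$, $2^k=2^{-j}b$ and $p=4^{-j}$ on $I_k$. There are at least $2^{j-1}b$ points $x$ with $(x-b,x]\subset I_k$. If $i$ is large, then for each of them (\ref{eq:random}) gives
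$$
\#\bigl(B\cap(x-b,x]\bigr)\ge4^{-j}b-Cb^{2/3}\ge\tfrac12\,4^{-j}b,
$$
and therefore
$$
\mu_k(P_i)f_r(x)\ge2^{-k}\cdot\frac{2r}{2^{-j}}\cdot\frac{4^{-j}b}{2}=r.
$$
The sum of $\pi$ over all these points, for $1\le j\le i$, is at least $ib/2$. On the other hand, $\sum_J\Phi(f_r)\pi=2^{-i}b\,\Phi(2^{i+1}r)$. Hence
$$
\frac{\int\Phi(f_r)\,dm_i}{m_i(\sup_k\mu_k(P_i)f_r\ge r)}\le\frac{2\Phi(2^{i+1}r)}{i\,2^i},
$$
which tends to zero as $i\to\infty$. Now Lemma \ref{le:glue} and (\ref{eq:compare}) yield (iii).
\end{proof}

\subsection{Commuting operators}
Theorem \ref{th:tempelman} shows that a bound obtained by a covering argument need not hold for operators. For cubes we recover the bound $d\log d$ directly from Proposition \ref{pr:hopf}. Domination by the ergodic averages of an auxiliary semigroup goes back to \cite{DS}, \cite{Br}, and was used for Euclidean balls in \cite{SS}. What is new here is the choice of the semigroup.

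\begin{theorem}\label{th:cubes}
Let $T_1,\dots,T_d$ be commuting positive Dunford--Schwartz operators and $T^s:=T_1^{s_1}\cdots T_d^{s_d}$. Then for $f\in L^1$ and $\lambda>0$
$$
m\Bigl(\sup_{M\ge1}\frac1{M^d}\sum_{s\in[0,M)^d}T^s|f|>\lambda\Bigr)\le\frac{600\,d\log_2(2d)}{\lambda}\|f\|_1.
$$
\end{theorem}
\begin{proof}
Put $\gamma:=1/(4\log_2(2d))$ and $\kappa:=6d/\gamma$. For $s\in\Z_+^d$ let
$$
u(s):=1+\max_is_i,\qquad v(s):=1+\min_is_i,\qquad\nu(s):=u(s)^{\gamma-d}v(s)^{-2\gamma}.
$$
The function $\nu$ is nonincreasing in each coordinate. The set $\{u=M\}$ is covered by $d$ faces of $M^{d-1}$ points each. On a face, the proportion of points with $v\le xM$ is at most $dx$. So the mean of $(v/M)^{-2\gamma}$ over a face is at most $d^{2\gamma}/(1-2\gamma)\le3$. It follows that
\begin{equation}\label{eq:tail}
\sum_{u(s)=M}\nu(s)\le3dM^{-1-\gamma},\qquad\sum_{u(s)>R}\nu(s)\le\kappa R^{-\gamma}\quad(R>0).
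\end{equation}
Let $q_t$ be the law at time $t$ of the compound Poisson process with jump measure $\nu$. Then $Q_t:=\sum_sq_t(s)T^s$ is a norm continuous semigroup of positive Dunford--Schwartz operators.

Fix $s$, write $v=v(s)$, and let $t\le t_s:=v^\gamma/(2\kappa)$. Call a jump $x$ small if $u(x)\le v/2$, and large otherwise. Let $\sigma$ be the sum of the small jumps up to time $t$. By (\ref{eq:tail}),
$$
\mathbb E\max_i\sigma_i\le3dt\sum_{1\le M\le v/2}M^{-\gamma}\le4dt\,(v/2)^{1-\gamma}\le v/4.
$$
So $\max_i\sigma_i<v/2$ with probability at least $1/2$. On this event $s-\sigma$ belongs to $\Z_+^d$, is a large jump, and satisfies $\nu(s-\sigma)\ge\nu(s)$. The large jumps are independent of $\sigma$, and their expected number is at most $t\kappa(v/2)^{-\gamma}\le1$. Requiring exactly one large jump, equal to $s-\sigma$, we obtain $q_t(s)\ge t\nu(s)/(2e)$. Hence
$$
\int_0^{t_s}q_t(s)\,dt\ge\frac{u(s)^{\gamma-d}}{16e\kappa^2}.
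$$
For $s\in[0,M)^d$ we have $u(s)\le M$ and $t_s\le\tau:=M^\gamma/(2\kappa)$. Consequently,
$$
\frac1{M^d}\sum_{s\in[0,M)^d}T^s|f|\le\frac{8e\kappa}{\tau}\int_0^\tau Q_t|f|\,dt.
$$
Since $8e\kappa\le600\,d\log_2(2d)$, it remains to apply Proposition \ref{pr:hopf}.
\end{proof}

\begin{remark}
We do not claim that the order $d\log d$ in Theorem \ref{th:cubes} is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} J.R. Baxter, J.H. Olsen, Weighted and subsequential ergodic theorems, Canad. J. Math. 35 (1983), 145--166.

\bibitem{BJR} A. Bellow, R. Jones, J. Rosenblatt, Convergence for moving averages, Ergodic Theory Dynam. Systems 10 (1990), 43--62.

\bibitem{Bo} J. Bourgain, On the maximal ergodic theorem for certain subsets of the integers, Israel J. Math. 61 (1988), 39--72.

\bibitem{Br} A. Brunel, Th\'eor\`eme ergodique ponctuel pour un semi-groupe commutatif finiment engendr\'e de contractions de $L^1$, Ann. Inst. H. Poincar\'e Sect. B 9 (1973), 327--343.

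\bibitem{Ca} A.P. Calder\'on, Ergodic theory and translation-invariant operators, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{CF} A. C\'ordoba, R. Fefferman, A geometric proof of the strong maximal theorem, Ann. of Math. 102 (1975), 95--100.

\bibitem{DS} N. Dunford, J.T. Schwartz, Linear Operators, Part I, Interscience, New York, 1958.

\bibitem{JO} R.L. Jones, J. Olsen, Subsequence pointwise ergodic theorems for operators in $L^p$, Israel J. Math. 77 (1992), 33--54.

\bibitem{JOW} R.L. Jones, J. Olsen, M. Wierdl, Subsequence ergodic theorems for $L^p$ contractions, Trans. Amer. Math. Soc. 331 (1992), 837--850.

\bibitem{Kr} U. Krengel, Ergodic Theorems, de Gruyter, Berlin, 1985.

\bibitem{LaV} P. LaVictoire, An $L^1$ ergodic theorem for sparse random subsequences, Math. Res. Lett. 16 (2009), 849--859.

\bibitem{Li} E. Lindenstrauss, Pointwise theorems for amenable groups, Invent. Math. 146 (2001), 259--295.

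\bibitem{NS} A. Nagel, E.M. Stein, On certain maximal functions and approach regions, Adv. Math. 54 (1984), 83--106.

\bibitem{NT} A. Naor, T. Tao, Random martingales and localization of maximal inequalities, J. Funct. Anal. 259 (2010), 731--779.

\bibitem{Sa} S. Sawyer, Maximal inequalities of weak type, Ann. of Math. 84 (1966), 157--174.

\bibitem{SS} E.M. Stein, J.-O. Str\"omberg, Behavior of maximal functions in $\mathbb R^n$ for large $n$, Ark. Mat. 21 (1983), 259--269.

\bibitem{Te} A. Tempelman, Ergodic Theorems for Group Actions, Kluwer, Dordrecht, 1992.

\bibitem{UZ} R. Urban, J. Zienkiewicz, Weak type $(1,1)$ estimates for a class of discrete rough maximal functions, Math. Res. Lett. 14 (2007).

\end{thebibliography}

\end{document}
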